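# Sound propagation and superfluid response of striped supersolid cold gases at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the hydrodynamic theory of sound in dipolar and spin-orbit-coupled stripe phases to finite temperature. Galilean invariance is not assumed, and strain-density coupling and thermal expansion are retained. At any Raman detuning, three sounds propagate in every direction that is not perpendicular to the stripes. With time-reversal symmetry, their squared velocities are the eigenvalues of an explicit $3\times3$ matrix. At low temperature, the third velocity and the normal density along the stripes follow in closed form from the parameters of the two zero-temperature sounds. For weakly pinned dipolar stripes, heating *increases* the superfluid density across the stripes. The relative gain is a universal fraction of the relative loss along them: $1/3$ in a $T^3$ regime and $2/3$ in a $T^{3/2}$ regime.

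---

Stripe phases have been observed in dipolar [1] and spin-orbit-coupled (SOC) [2] gases. They break the $U(1)$ symmetry and one translational symmetry, and thus realize a layered version of the Andreev–Lifshitz supersolid [3]. Poli, Martone, Stringari, and Recati [4] obtained their two anisotropic sounds at $T=0$ from a hydrodynamic (HD) theory common to both platforms. They neglected the strain-density coupling and solved the SOC case at the $\mathbb Z_2$-symmetric point. Cook, Lee, and Blakie [5] included that coupling for dipolar stripes, and the zero-temperature theory has since been extended to mixtures [6].

Reference [4] leaves two finite-temperature questions open. The first concerns an additional sound. It is expected from the Galilean-invariant superfluid smectic of Hofmann and Zwerger [7], who gave analytic velocities for the two modes that propagate across the layers. The second concerns the thermal depletion of the superfluid density in nonuniform systems [8,9]. For a superfluid with one phonon branch, Berger, Prokof'ev, and Svistunov [9] derived a $T^{d+1}$ law in $d$ dimensions. Its coefficient involves higher derivatives of the ground-state energy and has no fixed sign.

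In this work we address both questions. We first find all the sound velocities at finite temperature, for both platforms and any direction. We then evaluate the new velocity at low temperature. Finally, we show that for weakly pinned stripes the higher derivatives cancel from the superfluid density across the stripes, leaving a positive thermal correction.

We consider a planar system with stripes parallel to $y$ and set $k_B=1$. The wave vector is $\mathbf q=q\,\mathbf n$, with $\mathbf n=(\cos\phi,\sin\phi)$. The stripe orientation is pinned by the Raman beams, or by tilting the dipoles through an angle $\alpha$ toward $y$.

***HD approach at finite temperature.*** Both platforms conserve mass, energy, and canonical momentum. In the SOC gas, whose single-particle Hamiltonian is

$$h_{\rm SO}=\frac{(p_x-\hbar k_R\sigma_z)^2+p_y^2}{2m}+\frac{\hbar\Omega_R}{2}\sigma_x+\frac{\hbar\delta_R}{2}\sigma_z ,$$

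spin is not conserved, and the momentum density $\mathbf g$ differs from the mass current $\mathbf j$. The slow variables are the mass density $\rho$, the entropy density $s$, $\mathbf g$, and two gradients. These are $\mathbf v_s=\nabla\Theta$, where $m\Theta/\hbar$ is the condensate phase, and $\mathbf w=\nabla u$, where $u$ is the stripe displacement. The energy density $\mathcal E$ defines their conjugates:

$$d\mathcal E=\mu\,d\rho+T\,ds+\mathbf f\cdot d\mathbf w+\mathbf h\cdot d\mathbf v_s+\mathbf v\cdot d\mathbf g .\tag{1}$$

We make two assumptions.

1. The phase is thermodynamically stable, so the Hessian of $\mathcal E$ is positive definite. In two dimensions this requires pinned stripes, with vortices and dislocations bound.
2. Local equilibrium is complete, which means that $q\to0$ is taken at fixed $T$. Umklapp processes then lock the drift of the thermal cloud along $x$ to the stripes. (Reference [10] discusses independent lattice and thermal velocities.)

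The nondissipative equations, derived in the End Matter, are

$$\begin{aligned}
&\partial_t\rho+\nabla\cdot\mathbf j=0,\qquad \mathbf j=\rho\mathbf v+\mathbf h,\\
&\partial_t s+\nabla\cdot(s\mathbf v)=0,\\
&\partial_t g_i+\partial_j\big[p\,\delta_{ij}+g_iv_j+v_{s,i}h_j+(w_i-\delta_{ix})f_j\big]=0,\\
&(\partial_t+\mathbf v\cdot\nabla)\Theta=-\mu,\qquad(\partial_t+\mathbf v\cdot\nabla)u=v_x ,
\end{aligned}\tag{2}$$

with $p=-\mathcal E+\mu\rho+Ts+\mathbf v\cdot\mathbf g$.

We linearize about equilibrium, where $\mathbf v=\mathbf h=\mathbf f=0$. We measure $u$ from this state and choose the gauge in which $\mathbf v_s=0$. A detuning may leave a momentum $\mathbf g_0$, which points along $x$ because of the mirror symmetry $y\to-y$.

In a plane wave with $\omega=cq$, the gradients are $\mathbf w=w\mathbf n$ and $\mathbf v_s=v_s\mathbf n$. Let $\mathsf X=(\delta\rho,\delta s,w;\,v_s,\delta g_x,\delta g_y)$, and let $\mathsf H$ be the Hessian of $\mathcal E$ in these variables. Then $\mathsf{HX}=(\delta\mu,\delta T,\mathbf n\cdot\mathbf f;\,\mathbf n\cdot\mathbf h,v_x,v_y)$, and Eqs. (2) become

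$$c\,\mathsf X=\mathsf{AHX},\qquad
\mathsf A=\begin{pmatrix}0&\mathsf B\\ \mathsf B^T&\Gamma\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}1&\rho\cos\phi&\rho\sin\phi\\0&s\cos\phi&s\sin\phi\\0&-1&0\end{pmatrix}.\tag{3}$$

The symmetric block $\Gamma_{ij}=n_ig_{0j}+g_{0i}n_j$ acts only on $(v_x,v_y)$.

The velocities are the eigenvalues of $\mathsf H^{1/2}\mathsf A\mathsf H^{1/2}$. They are therefore real, and by Sylvester's law of inertia their signs are those of the eigenvalues of $\mathsf A$. Now

$$\det\mathsf A=-(\det\mathsf B)^2=-s^2\sin^2\phi$$

is independent of $\Gamma$. For $s\sin\phi\neq0$ we can thus send $\Gamma$ to zero without changing any sign, and the eigenvalues become plus and minus the singular values of $\mathsf B$.

Hence **three sounds travel forward and three backward whenever $\sin\phi\ne0$**, at any detuning and for any interaction constants. Forward and backward speeds need not be equal. At $\phi=0$ the rank of $\mathsf A$ is four for every $g_0$, and the same argument gives two sounds each way and two nonpropagating modes.

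***Sound velocities in the dipolar and SOC stripe phases.*** We now assume unbroken time-reversal symmetry. This covers the dipolar gas, and the SOC gas with $\delta_R=0$ and equal intraspecies interactions. Then $\mathbf g_0=0$, and $\mathsf H$ does not couple the first three variables to the last three. The currents are

$$\begin{aligned}
j_x&=\rho_s^xv_s^x+\rho_{\rm fr}v_x,\qquad g_x=(\rho-\rho_{\rm fr})v_s^x+\rho_*v_x,\\
j_y&=g_y=\rho_s^yv_s^y+\rho_n^yv_y,\qquad \rho_s^y+\rho_n^y=\rho .
\end{aligned}\tag{4}$$

The coefficient $\rho-\rho_{\rm fr}$ follows from the Maxwell relation $\partial g_x/\partial v_s^x=-\partial h_x/\partial v_x$. In the notation of Ref. [4], the stripe inertia is $\rho_*=\gamma\rho_{\rm fr}$. For dipoles $g_x=j_x$, so that $\rho_*=\rho_{\rm fr}=\rho-\rho_s^x$.

The block of $\mathsf H$ acting on $(\delta\rho,\delta s,w)$ is

$$\mathsf K=\begin{pmatrix}(\rho\kappa)^{-1}&\mathcal E_{\rho s}&\eta\cos\phi\\ \mathcal E_{\rho s}&T/C&\eta_s\cos\phi\\ \eta\cos\phi&\eta_s\cos\phi&\lambda_x\cos^2\phi+\lambda_y\sin^2\phi\end{pmatrix}.\tag{5}$$

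Here $\kappa$ is the compressibility at fixed $s$, $C$ is the heat capacity per unit area, and $\lambda_x$ and $\lambda_y$ are the compression and rotation moduli. The couplings of the strain to density and entropy are $\eta$ and $\eta_s$.

Define $\rho_{s,\phi}=\rho_s^x\cos^2\phi+\rho_s^y\sin^2\phi$ and the vectors

$$\mathbf e_1=\sqrt{\rho_{s,\phi}}\,(1,0,0),\quad
\mathbf e_2=\frac{(\rho_{\rm fr}\cos\phi,\;s\cos\phi,\;-1)}{\sqrt{\rho_*}},\quad
\mathbf e_3=\frac{\sin\phi\,(\rho_n^y,\;s,\;0)}{\sqrt{\rho_n^y}} .$$

Eliminating the last three variables (see End Matter) gives the three velocities $c_{1,2,3}(\phi)$ as the solutions of

$$\boxed{\det\big(c^2\delta_{ab}-D_{ab}\big)=0,\qquad D_{ab}=\mathbf e_a\cdot\mathsf K\,\mathbf e_b .}\tag{6}$$

For $\phi=0$ the vector $\mathbf e_3$ vanishes and two longitudinal sounds remain, as in Ref. [7]. For $\phi=\pi/2$ the transverse sound decouples, with velocity $c_t=\sqrt{\lambda_y/\rho_*}$, and the other two are Landau's first and second sounds [11]. At oblique angles all three mix.

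The determinant of $D$ factorizes. Indeed,

$$\det(\mathbf e_1,\mathbf e_2,\mathbf e_3)^2=\frac{\rho_{s,\phi}\,s^2\sin^2\phi}{\rho_*\rho_n^y},\qquad
\det\mathsf K\propto\tilde\lambda_x\cos^2\phi+\lambda_y\sin^2\phi ,$$

where the Schur complement $\tilde\lambda_x$ is the compression modulus at fixed $\mu$ and $T$. It follows that

$$\left[\frac{c_1c_2c_3(\phi)}{c_1c_2c_3(\pi/2)}\right]^2=\sin^2\!\phi\left(\sin^2\!\phi+\frac{\rho_s^x}{\rho_s^y}\cos^2\!\phi\right)\left(\sin^2\!\phi+\frac{\tilde\lambda_x}{\lambda_y}\cos^2\!\phi\right).\tag{7}$$

At any temperature in the stripe phase, sound velocities alone thus determine the superfluid and elastic anisotropies, up to their interchange. No equation of state is needed.

***Low-temperature limit.*** At $T=0$ the upper $2\times2$ block of $D$ gives two velocities obeying

$$c_1^2+c_2^2=a+b+G\cos^2\phi,\qquad c_1^2c_2^2=ab ,\tag{8}$$

where

$$a=c_\kappa^2(r_a^2\cos^2\phi+\sin^2\phi),\qquad b=c_t^2(r_b^2\cos^2\phi+\sin^2\phi),$$

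$$c_\kappa^2=\frac1\kappa,\qquad r_a^2=\frac{\rho_s^x}{\rho},\qquad r_b^2=\frac{\tilde\lambda_x}{\lambda_y},\qquad G=\frac{(\rho_{\rm fr}-\rho\kappa\eta)^2}{\rho\kappa\rho_*},$$

and $\tilde\lambda_x=\lambda_x-\rho\kappa\eta^2$. For $\eta=0$ these are Eqs. (5) and (11) of Ref. [4]. For dipoles with $\eta\neq0$ they agree with Ref. [5].

The leading thermal correction to the free energy $F=\mathcal E-Ts-\mathbf v\cdot\mathbf g$ is that of an ideal gas of these phonons [9,11,12]. A drift $v_y$ leaves the ground state unchanged and shifts each frequency by $-v_yq_y$. Therefore

$$F_{\rm th}=-\frac{\zeta(3)T^3}{2\pi\hbar^2}\sum_{i=1,2}\big\langle(c_i-v_y\sin\phi)^{-2}\big\rangle ,$$

where the brackets denote the average over $\phi$. Differentiating with respect to $T$, and twice with respect to $v_y$, we find

$$s=\frac C2=\frac{3\zeta(3)T^2}{2\pi\hbar^2}\,I,\qquad \rho_n^y=\frac{3\zeta(3)T^3}{2\pi\hbar^2}\,J,\tag{9}$$

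with $I=\sum_i\langle c_i^{-2}\rangle$ and $J=2\sum_i\langle c_i^{-4}\sin^2\phi\rangle$.

Although the individual velocities contain nested square roots, both averages are elementary (see End Matter):

$$I=\frac{Z_a}{r_a}+\frac{Z_b}{r_b},\qquad J=\frac{Z_a^2}{r_a}+\frac{Z_b^2}{r_b},\tag{10}$$

$$Z_a=\frac{c_t^2+\tilde G}{c_\kappa^2c_t^2},\qquad Z_b=\frac{c_\kappa^2+\tilde G}{c_\kappa^2c_t^2},\qquad\tilde G=\frac{G}{(r_a+r_b)^2}.$$

Since $s\propto T^2$, the derivatives $\mathcal E_{\rho s}=\partial T/\partial\rho$ and $\eta_s=\partial T/\partial w_x$, taken at fixed $s$, are $O(T)$. Hence $D_{13}$ and $D_{23}$ are $O(T^{3/2})$, while $D_{33}=Ts^2\sin^2\phi/(C\rho_n^y)+O(T^3)$. As $T\to0$, two roots of Eq. (6) therefore tend to those of Eq. (8). The third tends to

$$\boxed{c_3^2(\phi)=\frac{\sin^2\phi}{2}\;\frac{r_bZ_a+r_aZ_b}{r_bZ_a^2+r_aZ_b^2}.}\tag{11}$$

This mode is an entropy wave in which the phonon gas slides along the stripes. Its velocity stays finite as $T\to0$ and contains no parameter beyond those in Eq. (8).

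Inserting the parameters published in Ref. [4] gives:

| Platform | $I$ | $J$ | $c_t$ | $c_3/\lvert\sin\phi\rvert$ |
|---|---|---|---|---|
| Dipolar, $\alpha=\pi/6$ (velocity unit mm/s) | 30 | $5.8\times10^3$ | 0.069 | 0.051 |
| SOC, $\hbar\Omega_R=2E_R$ (velocity unit $\sqrt{E_R/m}$) | 8.5 | 48 | 0.40 | 0.30 |

Here $E_R=\hbar^2k_R^2/2m$.

The superfluid density across the stripes is $\rho_s^x=\partial^2F/\partial V^2$, where $V=v_s^x$ and the stripes are at rest. Let $e$ be the strain of the stripe period. Minimizing $F$ over $e$ at fixed $\rho$ gives

$$\delta\rho_s^x=-\frac{\zeta(3)T^3}{2\pi\hbar^2}\left[\frac{\partial^2I}{\partial V^2}-\frac1{\lambda_x}\frac{\partial\rho_s^x}{\partial e}\frac{\partial I}{\partial e}\right],\tag{12}$$

where $I$ is now evaluated in the flowing, strained ground state. This is the two-branch counterpart of the law of Ref. [9], with an additional thermal-expansion term. In general it requires nonlinear elastic constants. We next show that they drop out when the pinning is weak.

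***Weakly pinned dipolar stripes.*** In this part $\rho_s$ and $\rho_n=\rho-\rho_s$ denote the zero-temperature densities across the stripes.

For small tilt, $\lambda_y\propto\alpha^2$, and the bending modulus $K_b$ must be kept. We assume that the untilted stripes are stable, with $K_b>0$. We also assume that the ground-state coefficients are smooth in $\rho$, $e$, $V$, and $\alpha^2$, as they are in extended Gross–Pitaevskii theory away from instabilities.

The thermodynamics is then dominated by undulations with

$$\omega^2=c_x^2q_x^2+c_t^2q_y^2+\ell^2q_y^4,\qquad c_x^2=\frac{\tilde\lambda_x}{\rho_n},\qquad \ell^2=\frac{K_b}{\rho_n},\tag{13}$$

which define the crossover temperature $T_*=\hbar c_t^2/\ell$. The following results are the leading terms for $\alpha\to0$ at fixed $T/T_*$.

Rotational and Galilean invariance fix how a stress $\sigma$ and a superflow $V$ change the rotation modulus (see End Matter):

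$$\lambda_{\rm eff}=\lambda_y-\sigma+\frac{\rho_n\rho_s}{\rho}V^2,\qquad \sigma=\lambda_xe-\frac12\frac{\partial\rho_n}{\partial e}V^2 .\tag{14}$$

The term $-\sigma$ is the familiar softening of a smectic under dilation [13]. The last term of $\lambda_{\rm eff}$ shows that a flow across the stripes stiffens them. It lowers the entropy of the undulations and so costs additional free energy.

The free energy depends singularly on $\lambda_{\rm eff}$, through $\partial F_{\rm th}/\partial\lambda_{\rm eff}=\vartheta^2/2$. Here

$$\vartheta^2=\int\frac{d^2q}{(2\pi)^2}\,\frac{\hbar q_y^2}{\rho_n\omega}\,n_B(\omega)\tag{15}$$

is the thermal part of the mean-square slope $(\partial_yu)^2$, and $n_B$ is the Bose function. To leading order, the part of $F$ that depends on $e$ and $V$ is

$$F=\frac{\lambda_x}{2}e^2+\frac12\Big(\rho_s-\frac{\partial\rho_n}{\partial e}e\Big)V^2+\frac{\vartheta^2}{2}\lambda_{\rm eff}.\tag{16}$$

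At $V=0$ the minimum lies at $e=\vartheta^2/2$, so the period expands. At this strain the two terms containing $\partial\rho_n/\partial e$ cancel, and

$$\boxed{\rho_s^x(T)=\rho_s\left[1+\frac{\rho_n}{\rho}\,\vartheta^2(T)\right]>\rho_s .}\tag{17}$$

This result refers to the equilibrium period. If the period is held at its $T=0$ value, one must add $\vartheta^2(\partial\rho_n/\partial e)/2$.

A static argument checks Eq. (17). Stripes rotated locally by an angle $\beta(y)$ have a superfluid tensor with determinant $\rho\rho_s$ and $yy$ component $\rho-\rho_n\sin^2\beta$. For a stationary flow with uniform $v_s^x$ and $j_y=0$, the ratio $j_x/v_s^x$ equals the determinant divided by this component. It is therefore $\rho_s(1+\rho_n\beta^2/\rho)$ to second order. Undulations let the superflow make partial use of the easy direction.

Evaluating the integrals (see End Matter) gives two regimes:

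| | $T\ll T_*$ | $T\gg T_*$ |
|---|---|---|
| $\rho_n\vartheta^2$ | $\dfrac{\zeta(3)T^3}{2\pi\hbar^2c_xc_t^3}$ | $0.1405\,\dfrac{\hbar}{c_x}\Big(\dfrac{T}{\hbar\ell}\Big)^{3/2}$ |
| $\rho_n^y$ | $3\rho_n\vartheta^2$ | $\tfrac32\rho_n\vartheta^2$ |
| $\dfrac{\delta\rho_s^x/\rho_s}{\delta\rho_s^y/\rho}$ | $-\dfrac13$ | $-\dfrac23$ |
| $c_3^2/\sin^2\phi$ | $c_t^2/2$ | $1.249\,\ell\,T/\hbar$ |

The ratios $-1/3$ and $-2/3$ contain no material parameter. The right column is obtained by taking $T/T_*$ large after $\alpha\to0$. It does not describe exactly untilted stripes, whose smectic order is destroyed at any $T>0$ [14].

The exponent $3/2$ is known from the specific heat of electronic smectics [15]. Kivelson, Fradkin, and Emery proposed the related idea that transverse stripe fluctuations promote superconducting coherence [16]. A nonmonotonic superfluid fraction has also been found for dipoles in a tube, where heating melts the modulation [17]. Equation (17) instead describes the asymptotic low-temperature behavior within the ordered phase.

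***Conclusion.*** We have obtained the finite-temperature sound spectrum of both stripe platforms. It contains the zero-temperature velocities of Refs. [4,5] as a limit, together with a third sound whose low-temperature velocity is given by Eq. (11). We have also found the depletion along the stripes in closed form, and shown that its sign is reversed across weakly pinned dipolar stripes.

These results hold within nondissipative hydrodynamics and the phonon effective theory. We have not computed the damping, nor the sign of Eq. (12) for strong pinning. The enhancement is small in a dense gas: the dipolar parameters of Ref. [4] give $\vartheta^2\sim10^{-6}$ at $0.1$ nK. Since $\vartheta^2\propto1/\rho_n$ at fixed velocities, stripes with few atoms per squared period are better suited to test it. Equations (6) and (7) do not require low temperature.

## End Matter

### Hydrodynamic equations and sound matrix

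We use the Poisson-bracket method [18], which does not rely on Galilean invariance. The density $\rho$ generates shifts of $\Theta$, and $\mathbf g$ generates local translations. Under translations, $\rho$ and $s$ transform as densities, while $\Theta$ and the stripe label $\xi=x-u$ transform as scalars.

For $H=\int\mathcal E\,d^2r$, Eq. (1) gives $\delta H/\delta\Theta=-\nabla\cdot\mathbf h$ and $\delta H/\delta\xi=\nabla\cdot\mathbf f$. Hamilton's equations for $\rho$, $s$, $\Theta$, and $\xi$ are then those in Eq. (2). The equation for the momentum is

$$\partial_tg_i=-\partial_j(g_iv_j)-g_j\partial_iv_j-\rho\,\partial_i\mu-s\,\partial_iT-v_{s,i}\nabla\cdot\mathbf h-(w_i-\delta_{ix})\nabla\cdot\mathbf f .$$

It takes the divergence form (2) on using

$$dp=\rho\,d\mu+s\,dT+\mathbf g\cdot d\mathbf v-\mathbf h\cdot d\mathbf v_s-\mathbf f\cdot d\mathbf w$$

and the fact that $\mathbf v_s$ and $\mathbf w$ are gradients. Substitution in Eq. (1) confirms that energy is conserved, with flux $(\mathcal E+p)\mathbf v-\mathbf h\,\partial_t\Theta-\mathbf f\,\partial_tu$.

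The linearized equations, collected in Eq. (3), are

$$\begin{aligned}
&c\,\delta\rho=\mathbf n\cdot\mathbf h+\rho\,\mathbf n\cdot\mathbf v,\qquad c\,\delta s=s\,\mathbf n\cdot\mathbf v,\qquad cw=-v_x,\qquad cv_s=\delta\mu,\\
&c\,\delta g_i=n_i(\rho\,\delta\mu+s\,\delta T)-\delta_{ix}\,\mathbf n\cdot\mathbf f+\Gamma_{ij}v_j .
\end{aligned}$$

With time-reversal symmetry, $\mathsf H=\mathsf K\oplus\mathsf N$ and $\Gamma=0$. The squared velocities are then the eigenvalues of $\mathsf{BNB}^T\mathsf K$. By Eq. (4), the quadratic form of $\mathsf N$ is

$$\mathbf h\cdot\mathbf v_s+\mathbf v\cdot\mathbf g=\rho_{s,\phi}v_s^2+\rho_*v_x^2+\rho_n^yv_y^2 .$$

Set $(v_s,g_x,g_y)=\mathsf B^T\mathbf z$ for an arbitrary vector $\mathbf z$. Equation (4) then gives

$$v_s=z_1,\qquad\rho_*v_x=(\rho_{\rm fr}z_1+sz_2)\cos\phi-z_3,\qquad\rho_n^yv_y=(\rho_n^yz_1+sz_2)\sin\phi .$$

The quadratic form equals $\sum_a(\mathbf e_a\cdot\mathbf z)^2$. Hence $\mathsf{BNB}^T=\mathsf{EE}^T$, where $\mathsf E$ has columns $\mathbf e_a$. The matrices $\mathsf{EE}^T\mathsf K$ and $D=\mathsf E^T\mathsf{KE}$ have the same eigenvalues, which proves Eq. (6).

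At $T=0$ one has $D_{11}=a$, $D_{22}=b+G\cos^2\phi$, and $D_{12}^2=aG\cos^2\phi$. The trace and determinant of this block give Eq. (8).

### Phonon integrals

Let $t=\tan\phi$, $P=r_a^2+t^2$, and $R=r_b^2+t^2$. Equation (8) gives

$$S\equiv\cos^2\!\phi\sum_ic_i^{-2}=\frac1{c_\kappa^2P}+\frac1{c_t^2R}+\frac{G}{c_\kappa^2c_t^2PR}.$$

Write $[\,\cdot\,]=\pi^{-1}\int_{-\infty}^\infty(\cdot)\,dt$. Since $d\phi=\cos^2\phi\,dt$,

$$I=[S],\qquad J=2\Big[t^2\Big(S^2-\frac{2}{c_\kappa^2c_t^2PR}\Big)\Big].$$

The subtraction in $J$ removes the term proportional to $1/PR$ from $S^2$. Partial fractions give $[1/P]=1/r_a$ and $[t^2/PR]=1/r$, with $r=r_a+r_b$. The other integrals follow in the same way, or by differentiating with respect to $r_a^2$ and $r_b^2$:

$$\Big[\frac1{PR}\Big]=\frac1{r_ar_br},\quad\Big[\frac{2t^2}{P^2}\Big]=\frac1{r_a},\quad\Big[\frac{2t^2}{P^2R}\Big]=\frac1{r_ar^2},\quad\Big[\frac{2t^2}{P^2R^2}\Big]=\frac1{r_ar_br^3}.$$

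Using $1/(r_ar_b)=(1/r_a+1/r_b)/r$, we collect the coefficient of $1/r_a$. It is $c_\kappa^{-2}(1+\tilde G/c_t^2)=Z_a$ in $I$, and the square of this quantity in $J$. The coefficient of $1/r_b$ follows by symmetry. This proves Eq. (10).

### Undulations in the presence of a superflow

For $\alpha=0$, rotational and Galilean invariance restrict the zero-temperature Lagrangian, at lowest order in gradients, to the form [19]

$$\mathcal L=-\rho\Big(\partial_t\Theta+\tfrac12|\nabla\Theta|^2\Big)-U(\rho,e,W),$$

$$e=1-|\nabla\xi|,\qquad W=\frac{\partial_t\xi+\nabla\Theta\cdot\nabla\xi}{|\nabla\xi|},$$

with $U=U_0(\rho,e)-\frac12\rho_n(\rho,e)W^2+O(W^4)$. Bending adds $-\frac12K_b(\partial_y^2u)^2$. The tilt adds $-\frac12\lambda_y(\partial_yu)^2$ and changes the other coefficients by $O(\alpha^2)$.

We expand about a flowing, strained state by writing $\Theta=Vx-\mu t+\chi$ and $\xi=(1-e_0)(x-u)$. With subscripts denoting derivatives, to second order

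$$e=e_0+(1-e_0)\big(u_x-\tfrac12u_y^2\big),$$

$$W=V+\chi_x-u_t-u_tu_x-\chi_yu_y-\tfrac12Vu_y^2 .$$

Define $\sigma=(1-e_0)\,\partial U/\partial e$, whose lowest-order terms are given in Eq. (14), and use $\partial U/\partial W=-\rho_nV$. Apart from bending, the quadratic terms of $-\mathcal L$ that contain $y$ derivatives are

$$\frac\rho2\chi_y^2+\rho_nV\chi_yu_y+\frac{\lambda_y-\sigma+\rho_nV^2}{2}u_y^2
=\frac\rho2\Big(\chi_y+\frac{\rho_nV}{\rho}u_y\Big)^2+\frac{\lambda_{\rm eff}}2u_y^2 .$$

This proves Eq. (14).

We now eliminate $\delta\rho$ and use $\chi+\rho_nVu/\rho$ and $u$ as variables. The secular equation takes the form

$$(\rho q_y^2-Q_{11})\,(\lambda_{\rm eff}q_y^2+K_bq_y^4-Q_{22})=Q_{12}^2 .$$

The $Q_{ab}$ are quadratic forms in $(\omega,q_x)$ whose coefficients are smooth in $\rho$, $e_0$, and $V$. In equilibrium, $Q_{22}=\rho_n\omega^2-\tilde\lambda_xq_x^2$.

At fixed $T/T_*$, the thermal undulations have $q_y\sim\alpha$, while $q_x$, $\omega$, and $T$ are of order $\alpha^2$. The orders of the various contributions are as follows.

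- The first bracket is of order $\alpha^2$ and $Q_{12}^2$ is of order $\alpha^8$. The terms of the second bracket, of order $\alpha^4$, must therefore cancel at leading order. This gives Eq. (13).
- This branch occupies an area of order $\alpha^3$ in $\mathbf q$ space, so its free energy is of order $\alpha^5$. The derivative with respect to $\lambda_{\rm eff}$ is of order $\alpha^3$. Derivatives with respect to the other coefficients remain of order $\alpha^5$.
- The fast branch contributes $T^3\sim\alpha^6$. Omitted gradient terms, including the nonanalytic dipolar term $|q|\,\delta\rho^2$, contribute at most $O(\alpha^6)$.
- On these scales $u_y^2\sim\alpha^3$, whereas $u_x^2$ and $\delta\rho^2$ are $O(\alpha^5)$. The leading anharmonic vertices, $u_xu_y^2$, $\delta\rho\,u_y^2$, and $u_y^4$, thus also contribute $O(\alpha^6)$. Zero-point effects are included in the $T=0$ coefficients.

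The derivatives of the $O(\alpha^6)$ terms with respect to $\lambda_{\rm eff}$ are $O(\alpha^4)$. Hence, up to relative order $\alpha$, $F_{\rm th}$ depends on $e$ and $V$ only through $\lambda_{\rm eff}$. Differentiating Eq. (13) gives $\partial\omega/\partial\lambda_{\rm eff}=q_y^2/(2\rho_n\omega)$, which yields Eq. (15). Adding the ground-state energy $\frac12\rho V^2+U$ yields Eq. (16).

In the same limit, $s$ and $\rho_n^y$ are of order $\alpha^3$, while $\mathcal E_{\rho s}$ and $\eta_s$ are $O(1)$. Thus $D_{33}\sim\alpha^2$, and $D_{13}^2$ and $D_{23}^2$ are $O(\alpha^3)$, with $D_{23}=0$ at $\phi=\pi/2$. At fixed $\phi$, the relation $c_3^2=Ts^2\sin^2\phi/(C\rho_n^y)$ therefore still holds to leading order.

To evaluate the integrals, define $N_k(\omega)=\int_{\omega_{\mathbf q}<\omega}q_y^k\,d^2q/(2\pi)^2$. Integration by parts gives

$$F_{\rm th}=-\hbar\!\int\! N_0\,n_B\,d\omega,\qquad
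\rho_n^y=\hbar\!\int\! N_2''\,n_B\,d\omega,\qquad
\rho_n\vartheta^2=\hbar\!\int\!\frac{N_2'}{\omega}\,n_B\,d\omega .$$

If $N_2\propto\omega^\nu$, then $\rho_n^y=(\nu-1)\rho_n\vartheta^2$.

For $T\ll T_*$ the bending term is negligible, and

$$N_0=\frac{\omega^2}{4\pi c_xc_t},\qquad N_2=\frac{\omega^4}{16\pi c_xc_t^3},$$

so that $\nu=4$. For $T\gg T_*$ the pinning term is negligible, and

$$N_k=\frac{i_k}{\pi^2}\frac{\omega}{c_x}\Big(\frac\omega\ell\Big)^{(k+1)/2},\qquad i_k=\int_0^1y^k\sqrt{1-y^4}\,dy ,$$

so that $\nu=5/2$. The beta-function values are $i_0=0.8740$ and $i_2=0.2396$. In this regime $Ts=-\frac52F_{\rm th}$ and $C=\frac32s$. The two constants quoted in the main text are

$$\frac{5i_2}{2\pi^2}\,\Gamma(\tfrac32)\,\zeta(\tfrac32)=0.1405,\qquad\frac{2\,i_0\,\zeta(5/2)}{3\,i_2\,\zeta(3/2)}=1.249 .$$
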